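\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\calf}{\mathcal F}
\newcommand{\calx}{\mathcal X}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liet}{\mathfrak t}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\lien}{\mathfrak n}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\git}{/\!/}
\newcommand{\gu}{\overline{G/U}^{\rm aff}}
\newcommand{\impl}{_{\rm impl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
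\DeclareMathOperator{\im}{Im}

\title{Symplectic implosion for arbitrary unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a complex reductive group $G$ acts linearly on a projective variety $X$, the quotient $X\git G$ of geometric invariant theory (GIT) can be built from a subset of $X$. One takes the zero set of the moment map $\mu:X\to\liek^*$ of a maximal compact subgroup $K$ and divides by $K$. The quotient by a unipotent subgroup $U$ of $G$ is instead a symplectic reduction of the product of $X$ with an affine completion of $G/U$, and symplectic implosion is the construction which removes this auxiliary factor. It was introduced by Guillemin, Jeffrey and Sjamaar \cite{GJS} for maximal unipotent subgroups, and extended by Kirwan \cite{Ki} to unipotent radicals of parabolic subgroups.

In more detail, let $U$ be the unipotent radical of a parabolic $P$. The main result of \cite{Ki} (Theorem 3.12 there) gives a closed cone $C=\liek^{(P)*}_+$ in $\liek^*$ and an equivariant homeomorphism
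\begin{equation}\label{univ}
(K\times C)/\!\approx\ \ \cong\ \ \gu=\Spec\calo(G)^U
\end{equation}
which respects moment maps. The relation $\approx$ is non-trivial only over the boundary of $C$. It follows that
\begin{equation}\label{quot}
X\git U\ \cong\ \mu^{-1}(C)/\!\approx .
\end{equation}
Later work on other non-reductive groups has taken different forms. Greb and Miebach \cite{GM} construct K\"ahler quotients by arbitrary unipotent groups, by reducing the larger space $G\times_UX$. B\'erczi and Kirwan \cite{BK} describe $X\git H$ by a moment map equation on $X$ itself, provided that $H$ has internally graded unipotent radical, the linearisation is well adapted and semistability coincides with stability. Crooks and Mayrand \cite{CM} treat implosion as a case of reduction along submanifolds of $\liek^*$. To our knowledge no version of (\ref{univ}) has been available for general $U$.

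The purpose of this paper is to remove the hypothesis on $U$. We prove that \emph{for every unipotent subgroup $U$ of $G$, every affine completion $Y$ of $G/U$ has the form $(K\times C)/\!\approx$ for a closed subset $C$ of $\liek^*$} (Theorem \ref{main}). The identification is equivariant and respects moment maps. Over $G/U$ it is a symplectomorphism from a symplectic submanifold $K\times C^\circ$ of $T^*K$, on which no points are identified. The set $C$ can be taken to be a cone when $Y$ has a $G$-fixed point (Theorem \ref{cone}), a situation which can always be reached by shrinking $G$. As a consequence (\ref{quot}) has a version for every closed subgroup $H$ of $G$ and every $X$ whose ring of $H$-invariants is finitely generated, with no grading or stability assumption (Corollary \ref{git}). The method also applies to actions which do not extend to $G$ (Theorem \ref{nonext}).

The implosions of \cite{GJS,Ki} have two further properties: equivalent points have the same image under $\mu$, and $C$ is a region in a linear subspace. We show that neither can be kept in general. \emph{For $\gu$ the first property can be achieved if and only if $U$ is the unipotent radical of a parabolic subgroup} (Theorem \ref{rigid}), so the literal form of Kirwan's theorem holds for no other unipotent subgroup. The second already fails for a subgroup isomorphic to $(\CC^+)^2$ (Example \ref{curved}).

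Our main tool is the gradient-Hamiltonian flow of Ruan \cite{Ru} and Harada and Kaveh \cite{HK}. It was linked to implosion for maximal unipotent subgroups by Hilgert, Manon and Martens \cite{HMM}, who applied it to the Vinberg degeneration of $G$, and by Hoffman and Lane \cite{HL}. We apply it to a degeneration of $G$ whose special fibre contains $Y$ and which is smooth along $G/U$. Thus $C$ is given by a flow and not by a formula, and it depends on choices. We do not prove that $C\setminus C^\circ$ is a union of manifolds. The symplectic forms on the smaller strata of the implosion are those transported from $Y$.

Moment maps and the gradient-Hamiltonian flow are reviewed in \S2. The implosion is constructed in \S3, which ends with the characterisation of the parabolic case. Quotients of projective varieties are treated in \S4, and the paper closes with Example \ref{curved}.

\subsection{Index of notation}

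\noindent $K,\ G,\ N,\ \theta,\ \mu,\ \hat\calo_L(X)$ \hfill \S2.1

\noindent $\calx,\ \calx_s,\ \calx^{\rm sm},\ \phi,\ S$ \hfill \S2.2

\noindent $U,\ Y,\ E,\ \gu,\ C,\ C^\circ,\ \calf,\ \Gamma_\zeta,\ \approx,\ X\impl$ \hfill \S3.1

\noindent $z_i,\ w_i,\ \deg$ \hfill \S3.2

\noindent $\Lambda,\ \Phi_s$ \hfill \S3.3

\noindent $K^{(P)},\ L^{(P)},\ Y_\lambda,\ p$ \hfill \S3.4

\section{Symplectic reduction and degenerations}

\subsection{Moment maps and geometric invariant theory}

Let $K$ be a compact connected Lie group with complexification $G$. Let $N$ be a closed subgroup of $K$, possibly trivial or disconnected, with Lie algebra $\lien$. We identify $\liek$ with $\liek^*$ by an invariant inner product, write $k\zeta$ for $\Ad^*(k)\zeta$, and write $K_\zeta$ for the stabiliser of $\zeta$. Our moment maps satisfy $d\mu(\xi).a=\omega(a_x,\xi)$, which differs by a sign from the convention of \cite{Ki}. If $\omega=d\theta$ with $\theta$ invariant, we take $\mu(x).a=-\theta(a_x)$.

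A Hermitian vector space carries the form $\theta_w(u)=\frac12\im\langle u,w\rangle$, so that its moment maps are homogeneous quadratic. Its projective space carries the induced Fubini--Study form and moment map. By a \emph{Hermitian module} we mean a finite-dimensional $G\times N$-module with a $K\times N$-invariant Hermitian inner product. On $T^*K=K\times\liek^*$ we take $\theta=\langle\zeta,k^{-1}dk\rangle$. The action $(l,n)(k,\zeta)=(lkn^{-1},n\zeta)$ of $K\times N$ then has moment map
\begin{equation}\label{mm}
(k,\zeta)\mapsto(-k\zeta,\ \zeta|_\lien).
\end{equation}

The following fact is well known (cf.\ \cite{Sj} Lemma 4.10).

\begin{lemma}\label{proper}
Let $Z$ be a closed subset of a Hermitian module on which every $G$-invariant polynomial is bounded. Then the $K$-moment map is proper on $Z$.
\end{lemma}

\begin{proof}
Otherwise there are $x_i\in Z$ with $|x_i|\to\infty$ and $\mu(x_i)$ bounded, such that $x_i/|x_i|$ converges to a unit vector $x$. Then $\mu(x)=0$, so $Gx$ is closed \cite{KN}. But all homogeneous invariants of positive degree vanish at $x$, so $0\in\overline{Gx}$, a contradiction.
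\end{proof}

Let $X$ be a projective variety with a linear $G$-action on a very ample line bundle $L$, embedded in projective space so that $K$ acts unitarily. Put $\hat\calo_L(X)=\bigoplus_{m\ge0}H^0(X,L^{\otimes m})$. Let $Y$ be a $G$-orbit closure in a Hermitian module. We use the Kempf--Ness theorem in the following form (see \cite{KN} and \cite{King} \S6). The zero set of $\mu_X+\mu_Y$ lies in the semistable set of $X\times Y$. It meets exactly those $G$-orbits which are closed in the semistable set, each in one $K$-orbit, and there is a homeomorphism
\begin{equation}\label{kn}
(\mu_X+\mu_Y)^{-1}(0)/K\ \cong\ (X\times Y)\git G=\Proj\,(\hat\calo_L(X)\otimes\calo(Y))^G .
\end{equation}
If $Y$ is $N$-invariant, the same holds for $K\times N$ and its complexification.

\subsection{The gradient-Hamiltonian flow}

Let $W$ be a Hermitian vector space or its projective space, with a unitary action of a compact group and moment map $\mu$. Let $\calx\subseteq W\times\CC$ be a closed invariant subvariety, and let $t:\calx\to\CC$ be the projection, with fibres $\calx_s$. Write $\calx^{\rm sm}$ for the set of nonsingular points of $\calx$ at which $dt\neq0$, and put $\calx_0^{\rm sm}=\calx_0\cap\calx^{\rm sm}$.

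The next lemma is a version of the construction of \cite{HK}, and we include a proof in the form that we need. The length estimate in it is the argument of \cite{Ku}. For semialgebraic sets we refer to \cite{BCR}.

\begin{lemma}\label{flow}
Suppose that $\calx_s\subseteq\calx^{\rm sm}$ for $0<s\le1$ and that $\mu$ is proper on $t^{-1}[0,1]$. Then there is a continuous equivariant map $\phi:\calx_1\to\calx_0$ with $\mu\circ\phi=\mu$ which restricts to a symplectomorphism from $\phi^{-1}(\calx_0^{\rm sm})$ onto $\calx_0^{\rm sm}$. If $W$ is a vector space, there is a continuous invariant function $S$ on $\calx_1$ which on $\phi^{-1}(\calx_0^{\rm sm})$ is smooth and satisfies $\phi^*\theta=\theta+dS$.
\end{lemma}

\begin{proof}
On $\calx^{\rm sm}$ consider the invariant vector field
\[
\xi=-\nabla\re t/|\nabla\re t|^2 .
\]
The Cauchy--Riemann equations give $dt(\xi)=-1$. Since $\xi$ is orthogonal to the complex subspace $\ker dt$, the form $\iota_\xi\omega$ vanishes on $\ker dt\oplus\RR\xi$, which is the tangent space to the hypersurface $\im t=0$. On this hypersurface the flow of $\xi$ therefore preserves $\omega$ and $\mu$. As $\mu$ is proper, the flow gives symplectomorphisms $\phi_s:\calx_1\to\calx_s$ for $0<s\le1$.

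Fix a large $c$ and let $\Omega$ be the compact semialgebraic set where $|\mu|\le c$ and $t\in[0,1]$. Choose a semialgebraic curve $\gamma:(0,1]\to\Omega$ such that $\gamma(s)$ maximises $|\xi|$ on $\Omega\cap\calx_s$. This curve is piecewise $C^1$, and it has finite length because its coordinates are bounded and piecewise monotone. From $\re t(\gamma(s))=s$ we get $|\gamma'(s)|\ge|\xi(\gamma(s))|$. So $\max_{\Omega\cap\calx_s}|\xi|$ is an integrable function of $s$, and $\phi_s$ converges locally uniformly as $s\to0$. The limit $\phi$ is continuous and equivariant and preserves $\mu$.

The trajectory of $-\xi$ starting at a point of $\calx_0^{\rm sm}$ enters the region $t>0$, and so continues to $\calx_1$. This defines a symplectic open embedding $\psi:\calx_0^{\rm sm}\to\calx_1$ with $\phi\circ\psi={\rm id}$. If $\phi(x)\in\calx_0^{\rm sm}$ then $\xi$ is smooth near $\phi(x)$, so $x=\psi(\phi(x))$ by uniqueness of trajectories.

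Finally, when $W$ is a vector space, the Lie derivative of $\theta$ along $\xi$ on the hypersurface is $d(\theta(\xi))$. So we can take $S=\int_0^1\theta(\xi)\circ\phi_s\,ds$, which converges locally uniformly by the same estimate.
\end{proof}

Let $G\times N$ act on $G$ by $(g,n)x=gxn^{-1}$.

\begin{lemma}\label{cot}
For any closed equivariant embedding of $G$ in a Hermitian module, there is a $K\times N$-equivariant diffeomorphism $T^*K\to G$ which pulls $\theta$ back to $\theta+dS$ for a smooth invariant function $S$. In particular it preserves symplectic forms and moment maps.
\end{lemma}

\begin{proof}
First take the embedding $\iota_0:G\to{\rm End}(V)$ given by a faithful unitary representation of $K$ of determinant one. The submanifold $\Pi=\exp(i\liek)$ consists of Hermitian matrices, so $\theta$ vanishes on it. Thus $\Pi$ is Lagrangian and complementary to the $K$-orbits, and it follows that the $K$-moment map $\mu:\Pi\to\liek^*$ is a local diffeomorphism. It is proper by Lemma \ref{proper}, so it is a diffeomorphism. In polar coordinates $kq$ with $q\in\Pi$ we have $\theta=-\langle\mu(q),k^{-1}dk\rangle$. Hence $kq\mapsto(k,-\mu(q))$ is an equivariant diffeomorphism preserving $\theta$.

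For any other embedding $\iota_1$, apply Lemma \ref{flow} to
\[
\calx=\{((1-s)\iota_0(g),\ s\,\iota_1(g),\ s):g\in G,\ s\in\CC\}\cong G\times\CC .
\]
Here $\calx=\calx^{\rm sm}$. The $G$-invariant polynomials restrict to polynomials in $s$, so Lemma \ref{proper} gives the required properness.
\end{proof}

\section{Symplectic implosion and unipotent subgroups}

\subsection{Cross-sections}

Let $U$ be a closed unipotent subgroup of $G$ which is normalised by $N$. A \emph{completion} of $G/U$ will mean a variety $Y=\Spec A$, where $A$ is a finitely generated $G\times N$-invariant subalgebra of $\calo(G)^U$ such that $G/U\to Y$ is an open embedding. We fix any closed equivariant embedding of $Y$ in a Hermitian module $E$, and write $v\in E$ for the identity coset.

Since $G/U$ is quasi-affine, completions exist, and $A$ can be chosen to contain any given finite subset of $\calo(G)^U$. If $\calo(G)^U$ is finitely generated then $U$ is called a \emph{Grosshans subgroup}. In that case there is a canonical completion $\gu=\Spec\calo(G)^U$, which is normal, and in which the complement of $G/U$ has codimension at least two \cite{Gr}.

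\begin{defn}\label{cs}
A \emph{cross-section} for $Y$ is a closed $N$-invariant subset $C$ of $\liek^*$ with a continuous $K\times N$-equivariant surjection $\calf:K\times C\to Y$ such that

(i) the moment map for $K\times N$ on $E$ sends $\calf(k,\zeta)$ to $(-k\zeta,\zeta|_\lien)$, as in (\ref{mm});

(ii) $\calf^{-1}(G/U)=K\times C^\circ$, where $C^\circ$ is a submanifold of $\liek^*$ which is dense in $C$;

(iii) $K\times C^\circ$ is a symplectic submanifold of $T^*K$, and $\calf$ maps it symplectomorphically onto $G/U\subseteq E$.

\noindent For $\zeta\in C$ let
\[
\Gamma_\zeta=\{\kappa\in K:\ \kappa\zeta\in C\text{ and }\calf(1,\kappa\zeta)=\calf(\kappa,\zeta)\}.
\]
Let $X$ be a Hamiltonian $K$-manifold, or a projective $G$-variety as in \S2.1, with moment map $\mu$. Its \emph{imploded cross-section} is
\[
X\impl=\mu^{-1}(C)/\!\approx,
\]
where $x\approx x'$ if and only if $x'=\kappa x$ for some $\kappa\in\Gamma_{\mu(x)}$.
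\end{defn}

The sets $C$ and $\Gamma_\zeta$ do not depend on $X$. The next result shows in particular that $\approx$ is an equivalence relation.

\begin{prop}\label{formal}
Let $(C,\calf)$ be a cross-section for $Y$.

(a) $\calf$ induces a $K\times N$-equivariant homeomorphism $(T^*K)\impl\to Y$, where the implosion is taken for the right action of $K$.

(b) $C^\circ$ is diffeomorphic to a Euclidean space, has codimension $2\dim_\CC U$ in $\liek^*$, and is transverse to the coadjoint orbits.

(c) $\Gamma_\zeta=\{1\}$ for $\zeta\in C^\circ$. If $Y$ is normal then every $\Gamma_\zeta$ is connected.

(d) The map $x\mapsto(x,\calf(1,\mu(x)))$ induces a homeomorphism from $X\impl$ to the symplectic quotient of $X\times Y$ by $K$. If $X$ is a manifold, then $\mu^{-1}(C^\circ)$ is a symplectic submanifold of $X$ and is mapped symplectomorphically onto the symplectic quotient of $X\times G/U$.
\end{prop}

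\begin{proof}
(a) By (i) the map $\calf$ is proper, so it is a quotient map. Again by (i), its fibre through $(k,\zeta)$ is $\{(k\kappa^{-1},\kappa\zeta):\kappa\in\Gamma_\zeta\}$.

(b) We have $C^\circ\cong K\backslash G/U$, so the first two claims follow from the Iwasawa decomposition for a Borel subgroup containing $U$. Since $K$ acts freely on the symplectic manifold $K\times C^\circ$, its moment map $(k,\zeta)\mapsto-k\zeta$ is a submersion. This is the third claim.

(c) The first statement holds because $\calf$ is injective over $G/U$. If $Y$ is normal, each $y\in Y$ has a decreasing basis of relatively compact neighbourhoods $O_i$ with $O_i\cap G/U$ connected. As $C^\circ$ is dense, $\calf^{-1}(y)$ is the intersection of the compact connected sets $\overline{\calf^{-1}(O_i\cap G/U)}$, so it is connected.

(d) If $(x,\calf(k,\zeta))$ lies in the zero level of the moment map then $\mu(k^{-1}x)=\zeta$. So $\mu^{-1}(C)$ maps onto the symplectic quotient, and by definition the fibres are the classes of $\approx$. The map is proper because its composition with the projection to $X/K$ is proper, so it is a quotient map. If $X$ is a manifold then $\mu$ is transverse to $C^\circ$, by (b) and equivariance. The map $x\mapsto(x,1,\mu(x))$ identifies $\mu^{-1}(C^\circ)$ with a global slice for the free $K$-action on the zero level in $X\times K\times C^\circ$. The symplectic form of $T^*K$ vanishes on $\{1\}\times\liek^*$, so the reduced form is the restriction of the form on $X$.
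\end{proof}

\subsection{Symplectic implosion for an arbitrary unipotent subgroup}

Choose a basis of the Lie algebra $\lieu$ of $U$ adapted to its lower central series $\lieu=\lieu_1\supseteq\lieu_2\supseteq\cdots$, and let $z_1,\dots,z_e$ be the corresponding exponential coordinates on $U$. Give $z_i$ the weight $w_i\ge1$, where the $i$th basis vector lies in $\lieu_{w_i}\setminus\lieu_{w_i+1}$. The resulting weighted degree on $\calo(U)$ is preserved by automorphisms of $U$. By the Campbell--Hausdorff formula it is also preserved by translations.

If $U$ acts on a variety $M$ and $f\in\calo(M)$, let $\deg f$ be the maximum over $x\in M$ of the degree of $u\mapsto f(ux)$. It is finite, and the functions of degree $0$ are the invariants. If $M\cong U\times M_0$ is a trivial principal bundle over an affine variety, then $\deg$ is the weighted degree on $\calo(M_0)[z_1,\dots,z_e]$. In this case the Rees algebra is a polynomial ring:
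\begin{equation}\label{rees}
\bigoplus_{j\ge0}t^j\{f\in\calo(M):\deg f\le j\}=\calo(M_0)[t,\,t^{w_1}z_1,\dots,t^{w_e}z_e].
\end{equation}
Recall that every principal $U$-bundle over an affine variety is trivial.

\begin{theorem}\label{main}
Let $U$ be any closed unipotent subgroup of $G$, let $N$ be any closed subgroup of $K$ normalising $U$, and let $Y\subseteq E$ be any completion of $G/U$. Then $Y$ has a cross-section $(C,\calf)$. Hence there is a $K\times N$-equivariant homeomorphism
\[
(T^*K)\impl=(K\times C)/\!\approx\ \longrightarrow\ Y
\]
which respects moment maps and restricts to a symplectomorphism from $K\times C^\circ$ onto $G/U$.

Moreover $\calf^*\theta=\theta+dS$ on $K\times C^\circ$, for a continuous $N$-invariant function $S$ on $C$ which is smooth on $C^\circ$.
\end{theorem}

\begin{proof}
Let $U$ act on $G$ by $u\cdot g=gu^{-1}$. The functions of degree at most $j$ form a $G\times N$-submodule of $\calo(G)$. Write $G/U$ as a finite union of principal open subsets $Y_f$ of $Y=\Spec A$. For each of these $f$ choose a trivialisation $G_f\cong U\times Y_f$, so that $\calo(G_f)=A_f[z_1^f,\dots,z_e^f]$. For large $m$ all the functions $f^mz_i^f$ are regular on $G$, and $\deg(f^mz_i^f)=w_i$. We can therefore choose finite-dimensional $G\times N$-submodules $D_1,\dots,D_q$ of $\calo(G)$ such that
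\begin{itemize}
\item the elements of $D_j$ have degree at most $j$;
\item $f^mz_i^f\in D_{w_i}$ for all $f$ and $i$;
\item $D_q$ generates the algebra $\calo(G)$.
\end{itemize}
Give the $D_j^*$ invariant inner products, let $\sigma_j:G\to D_j^*$ be evaluation, and let $W$ be the orthogonal sum $E\oplus D_1^*\oplus\dots\oplus D_q^*$. Let $\calx\subseteq W\times\CC$ be the closure of the image of $G\times\CC$ under
\[
(g,t)\mapsto(gv,\ t\sigma_1(g),\dots,t^q\sigma_q(g),\ t).
\]
Its coordinate ring is the subalgebra $A[t,tD_1,\dots,t^qD_q]$ of $\calo(G)[t]$. Putting $t=0$ in the formula shows that $\calx_0$ contains $Y$, as a subset of $E\subseteq W$.

Inverting $t$ in $\calo(\calx)$ gives $\calo(G)[t,t^{-1}]$, so $\calx$ is isomorphic to $G\times\CC^*$ over $\CC^*$. Inverting $f$ gives a subalgebra of the Rees algebra (\ref{rees}) of $G_f$. This subalgebra contains $A_f$, $t$ and all the $t^{w_i}z_i^f$, so it is the whole Rees algebra. Thus the open subset $f\ne0$ of $\calx$ is isomorphic to $Y_f\times\CC^e\times\CC$, with $t$ as the last coordinate. It follows that
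\[
G/U\subseteq\calx_0^{\rm sm}.
\]

Every $G$-invariant polynomial restricts on $\calx$ to a polynomial in $t$. So the moment map is proper on $t^{-1}[0,1]$ by Lemma \ref{proper}, and Lemma \ref{flow} applies for the group $K\times N$. Identifying $\calx_1\cong G$ with $T^*K$ by Lemma \ref{cot}, we obtain a continuous equivariant map
\[
\phi:T^*K\to\calx_0 .
\]
It preserves moment maps, and is therefore proper, and it is a symplectomorphism over $\calx_0^{\rm sm}$.

Now $G/U$ is a locally closed complex submanifold of the K\"ahler manifold $\calx_0^{\rm sm}$. So $\phi^{-1}(G/U)$ is a $K\times N$-invariant symplectic submanifold of $T^*K$, and hence equals $K\times C^\circ$ for an $N$-invariant submanifold $C^\circ$ of $\liek^*$. Let $C$ be the closure of $C^\circ$ and let $\calf$ be the restriction of $\phi$ to $K\times C$. As $\phi$ is proper, the image of $\calf$ is the closure of $G/U$, which is $Y$. So $(C,\calf)$ is a cross-section, and Proposition \ref{formal} gives the homeomorphism. The function $S$ is obtained by adding those of Lemmas \ref{flow} and \ref{cot}.
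\end{proof}

\subsection{Conical cross-sections}

When $C$ is a cone, the subset $\mu^{-1}(C)$ of $X$ is unchanged by rescaling the symplectic form. To arrange this we need dilations of $Y$, although $Y$ need not be a cone in $E$.

We use two results of Verdier (\cite{Ve} \S2 and \S4). The first gives a filtration
\[
\emptyset=Y^{(-1)}\subseteq Y^{(0)}\subseteq\dots\subseteq Y^{(m)}=Y
\]
by closed subvarieties, with nonsingular strata $Z_j=Y^{(j)}\setminus Y^{(j-1)}$ and $Z_m=G/U$, satisfying condition (w). If $P_x$ denotes orthogonal projection onto the tangent space of the stratum through $x$, this condition says that near each point of $Z_i$ there is a constant $c$ with
\begin{equation}\label{w}
\|(1-P_x)P_y\|\le c\,|x-y|\qquad(y\in Z_i,\ x\in Y).
\end{equation}
Choosing each $Y^{(j)}$ in descending order to be as small as possible makes the filtration $K\times N$-invariant. The second result concerns a vector field $\Lambda$ on $Y$ which is smooth on and tangent to each stratum, and which near each point of each $Z_i$ satisfies
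\begin{equation}\label{rug}
|\Lambda(x)-\Lambda(y)|\le c\,|x-y|\qquad(y\in Z_i,\ x\in Y).
\end{equation}
Such a vector field has a continuous local flow which preserves the strata.

\begin{lemma}\label{liou}
There is a continuous $K\times N$-invariant function $h$ on $Y$, smooth on $G/U$, with the following property. The vector field $\Lambda$ on $G/U$ defined by $\iota_\Lambda\omega=\theta+dh$ is complete, and its flow extends to a continuous equivariant flow $\Phi_s$ on $Y$ which multiplies the $K\times N$-moment map by $e^s$.
\end{lemma}

\begin{proof}
For a $C^1$ function $h$ on $E$, define $\Lambda$ on all of $E$ by $\iota_\Lambda\omega=\theta+dh$. We start from $h=0$ and correct it one stratum at a time. Suppose that $h$ is invariant and is smooth off $Y^{(j-1)}$. Suppose also that for each $i<j$ the field $\Lambda$ is smooth on and tangent to $Z_i$, and satisfies (\ref{rug}) locally for $y\in Z_i$ and $x\in E$.

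For $x\in Z_j$ put $\beta(x)=(1-P_x)\Lambda(x)$ and $\delta(x)=\min(1,{\rm dist}(x,Y^{(j-1)}))$. By (\ref{w}) and (\ref{rug}), near each point of $Z_i$ with $i<j$ there is a bound
\begin{equation}\label{beta}
|\beta(x)|\le c'|x-y|\qquad(y\in Z_i,\ x\in Z_j).
\end{equation}
Write the points of a tubular neighbourhood of $Z_j$ as $x+w$, with $x\in Z_j$ and $w$ normal, and make it so thin that $|w|<\delta(x)/2$. Let $(\rho_a)$ be a locally finite partition of unity on $Z_j$ by invariant functions of compact support. Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\epsilon_a>0$ put
\[
h_a(x+w)=-\chi(|w|/\epsilon_a)\,\rho_a(x)\,\omega(\beta(x),w),
\]
extended by zero. As $\epsilon_a\to0$ we have
\[
h_a=O(\epsilon_a),\qquad |dh_a|\le c_0\,\rho_a(x)|\beta(x)|+O(\epsilon_a),
\]
where $c_0$ depends only on $\chi$. So the $\epsilon_a$ can be chosen in such a way that $h'=\sum_ah_a$ satisfies
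\[
|h'(x+w)|\le\delta(x)^2,\qquad |dh'(x+w)|\le c_0|\beta(x)|+\delta(x).
\]
The sum is locally finite off $Y^{(j-1)}$, so $h'$ is smooth there. For $y\in Y^{(j-1)}$ we have $\delta(x)\le|x-y|\le2|x+w-y|$. Together with (\ref{beta}) this shows that $h'$ is $C^1$ on $E$, that $h'$ and $dh'$ vanish on $Y^{(j-1)}$, and that replacing $h$ by $h+h'$ preserves (\ref{rug}) for $i<j$.

Since $Z_j$ is complex, $\beta$ is $\omega$-orthogonal to it, and so $dh'=-\iota_\beta\omega$ at points of $Z_j$. The new field therefore equals $P_x\Lambda(x)$ at $x\in Z_j$, and is tangent to $Z_j$. It satisfies (\ref{rug}) along $Z_j$ because it is smooth near $Z_j$. This completes the inductive step.

After the last step Verdier's theorem gives a continuous local flow on $Y$ preserving $G/U$. For $a\in\liek\oplus\lien$ we have
\[
d\mu(\Lambda).a=-(\theta+dh)(a_x)=\mu.a ,
\]
so the flow multiplies $\mu$ by $e^s$. Since $\mu$ is proper on $Y$, the flow is complete.
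\end{proof}

\begin{theorem}\label{cone}
If $G$ has a fixed point in $Y$, then $Y$ has a cross-section for which $C$ and $C^\circ$ are invariant under multiplication by positive scalars.
\end{theorem}

\begin{proof}
We may assume $G\ne\{1\}$. Let $\mu$ be the $K$-moment map on $Y$. The fixed point $y_0$ is the unique closed orbit in $Y$, so $\mu^{-1}(0)=\{y_0\}$.

Take $(C,\calf)$ and $S$ from Theorem \ref{main} and $h$ from Lemma \ref{liou}, and put $\theta'=\theta+dh$. After adding $h\circ\calf$ to $S$ we have $\calf^*\theta'=\theta+dS$. As $\mu$ is a submersion on $G/U$, the set $C_1^\circ=\{\zeta\in C^\circ:|\zeta|=1\}$ is a submanifold. Let $C_1$ be its closure. The flow $\Phi_s$ shows that $G/U$ meets the level set $|\mu|=1$ of $Y$ in a dense subset, so $\calf$ maps $K\times C_1$ onto this level set.

Consider the equivariant homeomorphism of $K\times C_1$ given by
\[
\tau(k,\zeta)=(k\exp(-S(\zeta)\zeta),\ \zeta).
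\]
It preserves the moment map (\ref{mm}). On $K\times C_1^\circ$ it is a diffeomorphism, and since $|\zeta|=1$ it satisfies
\[
\tau^*\theta=\theta-\langle\zeta,d(S\zeta)\rangle=\theta-dS .
\]
Hence $(\calf\circ\tau)^*\theta'=\theta$ on $K\times C_1^\circ$. Now let $C'=\RR_{\ge0}C_1$ and define
\[
\calf'(k,e^s\zeta)=\Phi_s(\calf(\tau(k,\zeta)))\quad(\zeta\in C_1),\qquad\calf'(k,0)=y_0 .
\]
This map is equivariant and surjective and satisfies Definition \ref{cs}(i). It is continuous along $K\times\{0\}$ because $\mu$ is proper and vanishes only at $y_0$. The inverse image of $G/U$ is $K\times\RR_{>0}C_1^\circ$, which is mapped diffeomorphically onto $G/U$. There we have $\calf'^*\theta'=\theta$, because $\Phi_s^*\theta'=e^s\theta'$ and $\theta'(\Lambda)=0$. So $(C',\calf')$ is a cross-section.
\end{proof}

\begin{rem}
By Luna's slice theorem \cite{Lu}, a conjugate of $U$ lies in the stabiliser of a point of the closed orbit of $Y$, and this stabiliser is reductive. So every completion has a fixed point if $U$ lies in no proper reductive subgroup of $G$. In describing $X\git U$ one can always reach this case, by replacing $G$ with a minimal reductive subgroup containing $U$.
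\end{rem}

\subsection{The unipotent radical of a parabolic subgroup}

We first compare our construction with that of \cite{Ki}.

\begin{rem}\label{parab}
Let $U$ be the unipotent radical of a parabolic subgroup $P$. Take $N=K^{(P)}=K\cap P$, whose complexification is a Levi subgroup $L^{(P)}$, and let $(C,\calf)$ be any cross-section for $\gu$. Since $G=KL^{(P)}U$, the centre of $N$ acts trivially on $K\backslash G/U\cong C^\circ$. Its fixed set in $\liek^*$ is $\lien^*$, so $C\subseteq\lien^*$. The $N$-moment map therefore recovers $\zeta$ from $\calf(k,\zeta)$. It follows that $C$ is the image of this moment map, and that $\Gamma_\zeta$ is the stabiliser of $\calf(1,\zeta)$ in $K$, which is a subgroup of $K_\zeta$.

For the embedding used in \cite{Ki}, Theorem 3.12 of that paper identifies this image and these stabilisers as $\liek_+^{(P)*}$ and $[K_\zeta(P),K_\zeta(P)]$, in its notation. So $X\impl$ is exactly Kirwan's imploded cross-section.
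\end{rem}

The inclusions $\Gamma_\zeta\subseteq K_\zeta$ say that $x\approx x'$ always implies $\mu(x)=\mu(x')$. This property characterises the parabolic case, and the obstruction to it is topological.

\begin{theorem}\label{rigid}
Let $U$ be a unipotent Grosshans subgroup of $G$, let $Y=\gu$, and let $N$ be trivial. The following are equivalent.

(a) $U$ is the unipotent radical of a parabolic subgroup of $G$.

(b) $Y$ has a cross-section with $\Gamma_\zeta\subseteq K_\zeta$ for all $\zeta\in C$.

(c) The orbit map $Y\to Y/K$ has a continuous section.
\end{theorem}

\begin{proof}
Theorem \ref{main} and Remark \ref{parab} show that (a) implies (b). If (b) holds then $\zeta\mapsto K\calf(1,\zeta)$ is a proper continuous bijection $C\to Y/K$, hence a homeomorphism, and this gives (c).

Now let $s:Y/K\to Y$ be a continuous section. We shall show that the asymptotic dimension of the space of $U$-invariants in an irreducible $G$-module is a harmonic polynomial in the highest weight, and then determine the degree of this polynomial.

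Choose a Borel subgroup $B\supseteq U$. Let $T=K\cap B$, of dimension $r$, let $B^{\rm op}$ be the opposite Borel subgroup, and let $(\liet^*_+)^\circ$ be the open positive Weyl chamber. Put
\[
d=\dim_\CC G/B-\dim_\CC U .
\]
Let $\nu$ be minus the moment map of $Y$, and for $\lambda\in(\liet_+^*)^\circ$ put
\[
Y_\lambda=\nu^{-1}(\lambda)/T=\nu^{-1}(K\lambda)/K .
\]
For a weight $\eta$ let $L_\eta$ be the corresponding $G$-line bundle on $G/B^{\rm op}=K/T$, so that for dominant $\eta$ its sections form the irreducible module $V_\eta$ of highest weight $\eta$. If $\lambda$ is a regular dominant weight, the moment map of $L_\lambda$ identifies $K/T$ with $K\lambda$. So (\ref{kn}) gives
\begin{equation}\label{ylam}
Y_\lambda\cong(G/B^{\rm op}\times Y)\git_{L_\lambda}G=\Proj\bigoplus_{m\ge0}V_{m\lambda}^U ,
\end{equation}
which is a non-empty irreducible projective variety.

The stabiliser in $K$ of a point $y\in\nu^{-1}((\liet^*_+)^\circ)$ lies in $T$, and $\nu(y)$ annihilates its Lie algebra. Only finitely many subgroups of $T$ occur as $T$-stabilisers in $E$. So the points with $k$-dimensional stabiliser map into finitely many linear subspaces of $\liet^*$ of codimension $k$. For $k\ge1$ we call these subspaces \emph{exceptional}. A weight in $(\liet^*_+)^\circ$ is \emph{generic} if it lies in none of them. For generic $\lambda$ all semistable points in (\ref{ylam}) are stable, and $\dim_\CC Y_\lambda=d$.

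\medskip\noindent\emph{Step 1: a homology class.} On the part of $Y/K$ lying over $(\liet^*_+)^\circ$, define a continuous map $f$ to $K/T$ by
\[
f(\bar y)=kT\quad\text{where}\quad\nu(s(\bar y))\in k(\liet^*_+)^\circ .
\]
We claim that $f_*[Y_\lambda]\in H_{2d}(K/T)$ is the same for all generic weights $\lambda$.

Join two of them, $\lambda_0$ and $\lambda_1$, by a smooth semialgebraic arc $I\subset(\liet_+^*)^\circ$ which meets the exceptional hyperplanes in finitely many points and misses the other exceptional subspaces. Then $Y_I=\nu^{-1}(I)/T$ is a compact semialgebraic set. Let $Y_I^\circ$ be the open subset coming from $G/U$. As $K$ acts freely on $G/U$, the map $Y_I^\circ\to I$ is a submersion whose fibres are symplectic manifolds of dimension $2d$. Thus $Y_I^\circ$ is an oriented manifold with boundary, and $[Y_{\lambda_1}]-[Y_{\lambda_0}]$ restricts to zero in its Borel--Moore homology.

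Decompose $Y\setminus(G/U)$ into finitely many nonsingular $G$-invariant locally closed subvarieties $D$. Each has complex codimension at least two in $Y$. By the symplectic cross-section theorem (\cite{GS} Theorem 26.7), the intersection $D\cap\nu^{-1}((\liet^*_+)^\circ)$ is a Hamiltonian $T$-manifold, of real dimension at most $2(d+r-2)$. Its points with a given stabiliser of dimension $k$ form a symplectic submanifold on which a torus of dimension $r-k$ acts freely. They therefore contribute to each $Y_\lambda$ a set of dimension at most
\[
2(d+r-2)-2(r-k)=2d-4+2k .
\]
By the choice of $I$ it follows that $\dim(Y_I\setminus Y_I^\circ)\le2d-2$. So the restriction $H_{2d}(Y_I)\to H_{2d}^{\rm BM}(Y_I^\circ)$ is injective, and $[Y_{\lambda_0}]=[Y_{\lambda_1}]$ in $H_{2d}(Y_I)$. This proves the claim.

\medskip\noindent\emph{Step 2: a harmonic polynomial.} Extend $\eta\mapsto c_1(L_\eta)$ to a linear map $c:\liet^*\to H^2(K/T;\RR)$, and put
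\[
p(\eta)=\langle c(\eta)^d,\ f_*[Y_\lambda]\rangle .
\]
This is a homogeneous polynomial of degree $d$ which does not depend on the generic weight $\lambda$. If $(e_i)$ is an orthonormal basis of $\liet^*$ then $\sum c(e_i)^2=0$, since Weyl-invariant polynomials of positive degree vanish in $H^*(K/T;\RR)$. Therefore $p$ is harmonic.

For generic $\lambda$ a power of each $L_\eta$ descends to the quotient (\ref{ylam}), giving a fractional line bundle $\bar L_\eta$ on $Y_\lambda$. The map $\bar y\mapsto(f(\bar y),s(\bar y))$ takes $Y_\lambda$ into the zero level of the moment map, and it is a continuous section of the quotient map. Hence $c_1(\bar L_\eta)=f^*c(\eta)$, and
\begin{equation}\label{inter}
p(\eta)=\int_{Y_\lambda}c_1(\bar L_\eta)^d .
\end{equation}
Taking $\eta=\lambda$, and letting $m$ run through the multiples of a suitable integer, we obtain
\begin{equation}\label{vol}
p(\lambda)=d!\lim_{m\to\infty}m^{-d}\dim V_{m\lambda}^U>0
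\end{equation}
for every generic $\lambda$.

\medskip\noindent\emph{Step 3: a parabolic subgroup.} Let $S_P$ be the set of simple roots $\alpha$ for which $\Ad(B)\lieg_\alpha\not\subseteq\lieu$. Let $P\supseteq B$ be the parabolic subgroup whose Levi subgroup $L^{(P)}$ has simple roots $S_P$, and let $U_P$ be its unipotent radical. The Lie algebra of $U_P$ is generated as a $B$-module by the simple root spaces $\lieg_\alpha$ with $\alpha\notin S_P$. Hence $U_P\subseteq U$, and $U=U_P(U\cap L^{(P)})$.

Now $V_\lambda^{U_P}$ is the irreducible $L^{(P)}$-module of highest weight $\lambda$, and $U\cap L^{(P)}$ lies in the derived group of $L^{(P)}$. So $\dim V_\lambda^U$ depends only on the numbers $\lambda(\alpha^\vee)$ with $\alpha\in S_P$. By (\ref{vol}) and Zariski density, $p$ is invariant under translation by
\[
\mathfrak z^*=\{\eta\in\liet^*:\eta(\alpha^\vee)=0\text{ for all }\alpha\in S_P\}.
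\]
In particular $p\ge0$ on $\liet_+^*+\mathfrak z^*$, which is the positive Weyl chamber of $L^{(P)}$.

\medskip\noindent\emph{Step 4: $p$ vanishes on the walls of this chamber.} Let $\alpha\in S_P$, and choose $b\in B$ with $\Ad(b)\lieg_\alpha\not\subseteq\lieu$. Let $P_\alpha^{\rm op}\supset B^{\rm op}$ be the minimal parabolic subgroup attached to $\alpha$. Its Lie algebra meets the nilradical of ${\rm Lie}\,B$ in $\lieg_\alpha$, and so meets $\Ad(b^{-1})\lieu$ in $0$. Thus $U$ has an orbit of dimension $\dim U$ in $G/P_\alpha^{\rm op}$, and the field of $U$-invariant rational functions on $G/P_\alpha^{\rm op}$ has transcendence degree $d-1$. If $\eta$ is a dominant weight with $\eta(\alpha^\vee)=0$, then $L_\eta$ comes from $G/P_\alpha^{\rm op}$, and so
\[
\dim\Proj\bigoplus_{m\ge0}V_{m\eta}^U\le d-1 .
\]

The algebra $\bigoplus_\lambda(V_\lambda\otimes\calo(Y))^G$, summed over all dominant weights, is finitely generated. Fix homogeneous generators. To each point of $G/B^{\rm op}\times Y$ attach the cone spanned by the degrees of those generators which do not vanish at it. A weight $\lambda$ lies in this cone exactly when some invariant section of a positive power of $L_\lambda$ is non-zero at the point. There are finitely many such cones and they are closed. So we can choose a generic $\lambda$ such that each of them which contains $\lambda$ also contains $\eta$. Then $\bar L_\eta$ is pulled back along a morphism $Y_\lambda\to\Proj\bigoplus_m V_{m\eta}^U$, and (\ref{inter}) gives $p(\eta)=0$. Hence $p$ vanishes on the hyperplane $\alpha^\vee=0$.

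\medskip\noindent\emph{Step 5: conclusion.} By the Schwarz reflection principle, a harmonic polynomial which vanishes on a hyperplane is odd under reflection in it. So $p$ is anti-invariant under the Weyl group of $L^{(P)}$. The product $\pi$ of the positive coroots of $L^{(P)}$ is also anti-invariant and harmonic. The product $p\pi$ is invariant, so by Step 3 it is non-negative everywhere, and it is not identically zero. Homogeneous harmonic polynomials of different degrees are orthogonal on the unit sphere. Therefore
\[
d=\deg\pi=\dim_\CC G/B-\dim_\CC U_P .
\]
Thus $\dim U=\dim U_P$, and $U=U_P$.
\end{proof}

The simplest subgroup which fails these conditions is the diagonal $\CC^+$ in $SL(2;\CC)^2$. Here $X\git U$ is the implosion of \cite{GJS} for the diagonal $SU(2)$. It collapses the orbits of this subgroup over the locus $\zeta_1+\zeta_2=0$, and the moment map $(\zeta_1,\zeta_2)$ is not constant on them unless it vanishes.

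\section{Non-reductive geometric invariant theory}

Let $H$ be a linear algebraic group with unipotent radical $U$ and maximal compact subgroup $N$, so that $H=U\rtimes N_c$ where $N_c$ is the complexification of $N$. When $H$ acts linearly on a projective variety $X$ and $\hat\calo_L(X)^H$ is finitely generated, we write $X\git H=\Proj\hat\calo_L(X)^H$.

\subsection{Actions which extend to a reductive group}

Suppose that $H$ is a closed subgroup of $G$, and choose $K$ to contain $N$. Let $\lien^\perp\subseteq\liek^*$ be the annihilator of $\lien$.

\begin{corollary}\label{git}
Let $X$ be a projective variety with a linear $G$-action as in \S2.1, and suppose that $\hat\calo_L(X)^H$ is finitely generated. Then there is a completion of $G/U$, with a cross-section $C$, for which there is a homeomorphism
\[
X\git H\ \cong\ \bigl(\mu^{-1}(C\cap\lien^\perp)/\!\approx\bigr)/N .
\]
If $\calo(G)^H$ is finitely generated, a single cross-section serves for all $X$. In particular, if $U$ is a Grosshans subgroup and $C$ is any cross-section for $\gu$, then $X\git U\cong\mu^{-1}(C)/\!\approx$ for all $X$.
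\end{corollary}

\begin{proof}
By the transfer principle \cite{Gr} we have $\hat\calo_L(X)^H\cong(\hat\calo_L(X)\otimes\calo(G)^H)^G$. A finite set of generators involves only finitely many elements of $\calo(G)^H$. Choose a completion $Y=\Spec A$ such that $A$ contains them. If $\calo(G)^H$ is finitely generated, take any $A$ containing $\calo(G)^H$. Since $A^N\subseteq\calo(G)^H$ we get
\[
\hat\calo_L(X)^H\cong(\hat\calo_L(X)\otimes A)^{G\times N_c}.
\]
By (\ref{kn}) the variety $X\git H$ is the symplectic quotient of $X\times Y$ by $K\times N$. By Theorem \ref{main} and Proposition \ref{formal}(d) the symplectic quotient by $K$ is $X\impl$. The residual action of $N$ is induced by its action on $X$, and by Definition \ref{cs}(i) its moment map is $x\mapsto\mu(x)|_\lien$.
\end{proof}

When $H$ is reductive we can take $Y=G$ and $C=\liek^*$, and the corollary is the classical description of $X\git H$ as a symplectic quotient by $N$.

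\subsection{Actions which need not extend}

Now let $H$ act linearly on a nonsingular projective variety $X$ with respect to an ample line bundle $L$, and let $\omega\in c_1(L)$ be any $N$-invariant K\"ahler form. There is no longer a moment map to $\liek^*$, but the quotient can still be built from a subset of $X$.

Following \cite{DK}, the stable set $X^s$ for $U$ is the union of the sets $X_f$, taken over the $U$-invariant sections $f$ of positive powers of $L$ for which $\calo(X_f)^U$ is finitely generated and $X_f\to\Spec\calo(X_f)^U$ is a principal $U$-bundle. Let $Q_m$ be the closure of the image of $X$ under the rational map given by $H^0(X,L^{\otimes m})^U$. If $\hat\calo_L(X)^U$ is finitely generated then $Q_m=X\git U$ for sufficiently divisible $m$.

\begin{theorem}\label{nonext}
Suppose that $X^s\ne\emptyset$ and that $m$ is sufficiently divisible. Then $X^s/U$ is a dense open subset of $Q_m$. Give it $1/m$ times an $N$-invariant Fubini--Study form. There is an $N$-invariant symplectic submanifold $Z^\circ$ of $(X,\omega)$ and a symplectomorphism $Z^\circ\to X^s/U$ which extends to a continuous $N$-equivariant surjection $Z\to Q_m$, where $Z$ is the closure of $Z^\circ$.

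If $\hat\calo_L(X)^H$ is finitely generated, this map exhibits $X\git H$ as a quotient of $Z\cap\mu_N^{-1}(0)$, for a moment map $\mu_N$ of the $N$-action on $(X,\omega)$.
\end{theorem}

\begin{proof}
Cover $X^s$ by finitely many sets $X_f\cong U\times\Spec\calo(X_f)^U$. For sufficiently divisible $m$, the bundle $L^{\otimes m}$ is very ample and we can take each $f$ in $D=H^0(X,L^{\otimes m})$. We can also assume that $D/f$ contains the coordinates $z_i$ on $X_f$ and a set of generators of $\calo(X_f)^U$. The chart $f\ne0$ of $Q_m$ is then $X_f/U$.

Filter $D$ by the degree of \S3.2, applied to functions on the affine cone over $X$. An $N$-invariant inner product splits this filtration as $D=D_0\oplus\dots\oplus D_q$, with $D_0=D^U$. Write the embedding of $X$ in $\PP(D^*)$ as $[\sigma_0:\dots:\sigma_q]$, and let $\calx\subseteq\PP(D^*)\times\CC$ be the closure of
\[
\{([\sigma_0(x):t\sigma_1(x):\dots:t^q\sigma_q(x)],\ t):x\in X,\ t\ne0\}\cong X\times\CC^* .
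\]
Then $Q_m\subseteq\calx_0$. The coordinate ring of the chart $f\ne0$ of $\calx$ is generated by $t$ and the $t^jD_j/f$, so it is the Rees algebra (\ref{rees}) of $X_f$. Hence $X^s/U\subseteq\calx_0^{\rm sm}$.

The equivariant Moser theorem identifies $(X,\omega)$ with $\calx_1$, equipped with $1/m$ times the Fubini--Study form. Let $\mu_N$ correspond to the Fubini--Study moment map, scaled in the same way. Lemma \ref{flow} gives $\phi:X\to\calx_0$, and we put $Z^\circ=\phi^{-1}(X^s/U)$. Then $\phi(Z)=Q_m$ by compactness.

For the last statement, take $m$ so divisible that $D^H$ generates the $m$th Veronese subalgebra of $\hat\calo_L(X)^H$. Then $X\git H=Q_m\git N_c$ is the symplectic quotient of $Q_m$ by $N$, and $\phi$ preserves moment maps.
\end{proof}

\subsection{Symplectic implosion for $U=(\CC^+)^2\le SL(2;\CC)^n$}

In the parabolic case $C^\circ$ is open in the annihilator of $\lieu$ in $\liek^*$. For every $U$ this annihilator has the same codimension $2\dim_\CC U$ as $C^\circ$, so it is the natural place to look for a cross-section. We finish by showing that in general no linear or affine subspace will do.

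\begin{ex}\label{curved}
Let $G=SL(2;\CC)^n$ with $n\ge11$, and let $a_1,\dots,a_n\in\CC$ be general. Let $U\cong(\CC^+)^2$ consist of the $n$-tuples of upper triangular unipotent matrices with off-diagonal entries $s+a_it$, for $s,t\in\CC$. The invariants in $\calo(G)^U$ of a maximal unipotent subgroup acting on the left form the algebra $\CC[x_1,y_1,\dots,x_n,y_n]^U$, where $U$ fixes $x_i$ and sends $y_i$ to $y_i+(s+a_it)x_i$. This algebra is finitely generated (\cite{CT} Theorem 1.1). A rational $G$-algebra is finitely generated if its invariants under a maximal unipotent subgroup are (\cite{Gr} Theorem 16.2), so $U$ is a Grosshans subgroup.

We claim that \emph{for any choice of $K$, no cross-section for $Y=\gu$ lies in an affine subspace of $\liek^*$ of codimension $4$}. In particular no cross-section is convex.

We begin with two quotients. Suppose that $G$ acts linearly on a projective variety $X$, and that $f$ is a $U$-invariant section with $X_f\cong U\times M_0$ for an affine $M_0$. Let $\tilde f$ be the corresponding $G$-invariant section on $X\times Y$. Then $(X\times G/U)_{\tilde f}\cong G\times M_0$ is an affine open subset of $(X\times Y)_{\tilde f}$ whose complement has codimension at least two, so this complement is empty. Thus $M_0$ is an open subset of $X\git U$ which comes entirely from $X\times G/U$.

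Write $\liek^*=(\RR^3)^n$ and let $\PP^1_i$ be the projective line acted on by the $i$th factor of $G$. We scale so that the moment map of $\calo(m)$ identifies $\PP^1_i$ with the sphere of radius $m$ in the $i$th copy of $\RR^3$. Let $i,j,l$ be distinct.

First take $X=\PP^1_i\times\PP^1_j$ with $L=\calo(1,1)$ and $f=x_ix_j$. Then $X_f\cong U$, so $\mu^{-1}(C^\circ)$ is non-empty by Proposition \ref{formal}(d). Thus $C^\circ$ meets the coadjoint orbit $\mu(X)$.

Next take $X=\PP^1_i\times\PP^1_j\times\PP^1_l$ with $L=\calo(m+1,m+1,m)$. The set $x_ix_j\ne0$ is isomorphic to $U\times\PP^1_l$, with slice $y_i=y_j=0$. The polynomial
\[
F=(a_j-a_l)y_ix_jx_l+(a_l-a_i)x_iy_jx_l+(a_i-a_j)x_ix_jy_l
\]
is $U$-invariant. The sections $x_i^{m+1}x_j^{m+1}x_l^m$ and $x_ix_jF^m$ of $L$ are non-zero exactly on the products of $U$ with the two standard charts of $\PP^1_l$. So $\PP^1_l$ is open in the irreducible variety $X\git U$, and hence is all of it. Therefore $\mu^{-1}(C)=\mu^{-1}(C^\circ)\cong\PP^1_l$. Both the slice and the map $x\mapsto(x,\calf(1,\mu(x)))$ give sections of the principal $G$-bundle $(X\times Y)^{ss}\to X\git U$. The $G$-line bundle $\calo(0,0,1)$ descends to the base and has degree $1$ on the slice, so it has degree $\pm1$ on $\mu^{-1}(C)$. It follows that $\mu^{-1}(C)$ projects onto the factor $\PP^1_l$ of $X$. In other words:
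\begin{quote}
$(*)$ every $\zeta_l$ with $|\zeta_l|=m$ is the $l$th component of a point of $C$ for which $|\zeta_i|=|\zeta_j|=m+1$ and all other components vanish.
\end{quote}

Now suppose that $C$ lies in the subspace $\sum_iM_i\zeta_i=b$, where the $M_i:\RR^3\to\RR^4$ are linear and together have rank $4$. Then $C^\circ$ is open in this subspace. By Proposition \ref{formal}(b) it is transverse to the coadjoint orbit of the first case, so
\[
M_i(\RR^3)+M_j(\RR^3)=\RR^4\qquad(i\ne j).
\]
For each $i$ choose $\eta_i\in\RR^4\setminus\{0\}$ with $M_i^t\eta_i=0$. Then $M_j^t\eta_i\neq0$ for $j\ne i$. Pairing the equation of the subspace with $\eta_i$ and using $(*)$ gives
\[
m\,|M_l^t\eta_i|\le(m+1)\,|M_j^t\eta_i|+|\langle\eta_i,b\rangle| .
\]
Letting $m\to\infty$, and then exchanging $j$ and $l$, we find that $|M_j^t\eta_i|$ is the same for all $j\ne i$. After rescaling the $\eta_i$, the quadratic forms $q_j(\eta)=|M_j^t\eta|^2$ satisfy
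\[
q_j(\eta_i)=1-\delta_{ij}.
\]
This matrix is invertible, so $q_1,\dots,q_n$ are linearly independent. But the quadratic forms on $\RR^4$ form a space of dimension $10$, and $n\ge11$. This contradiction proves the claim.
\end{ex}

\end{document}
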